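\documentclass[]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\def\N{\mathbb N}
\def\C{\mathbb C}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarkintro}{Remark}
\newcommand{\obra}[3]{{\sc #1} {\em #2}. {#3}.}

\title{A short proof of the flower theorem in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short, self-contained proof of the flower theorem of L\'opez-Hernanz and Rosas, with explicit petals and with no use of parabolic curves or of the Cousin problem.
\end{abstract}

\section{Introduction}

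Consider a germ of biholomorphism $F\neq\id$ of $(\C^n,0)$ whose differential at the origin is the identity. When $n=1$, the flower theorem of Leau and Fatou \cite{Lea,Fat} covers a punctured neighborhood of $0$ by finitely many petals. Each petal is attracted to $0$ by $F$ or by $F^{-1}$, and carries a coordinate in which $F$ is a translation.

When $n=2$, stable curves were constructed by \'Ecalle \cite{Eca}, Hakim \cite{Hak} and Abate \cite{Aba}, and stable open sets by Hakim \cite{Hak2} and Vivas \cite{Viv}; see \cite{Lop} for a survey. A description of a whole neighborhood of the origin was obtained by L\'opez-Hernanz and Rosas \cite{LR} for two families of germs, which contain the non-degenerate models arising in the resolution of $F$ by blow-ups. The first family is
\begin{equation}\label{eq:noncorner}
F(x,y)=\left(x+x^{M+1}\left[a+A(x,y)\right],\ y+x^M\left[cx+by+B(x,y)\right]\right),
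\end{equation}
with $M\ge1$, $ab\neq0$, $c\in\C$, $\ord A\ge1$ and $\ord B\ge2$; for these germs we put $N=0$. The second one is
\begin{equation}\label{eq:corner}
F(x,y)=\left(x+x^{M+1}y^N\left[a+A(x,y)\right],\ y+x^My^{N+1}\left[b+B(x,y)\right]\right),
\end{equation}
with $M,N\ge1$, $ab\ne0$ and $\ord A,\ord B\ge1$. In both cases the hypothesis is that $aM+bN\neq0$ and that the numbers
\begin{equation}\label{eq:hyp}
\alpha=\frac{a}{aM+bN},\quad \beta=\frac{b}{aM+bN}\quad\text{ satisfy }\quad \re\alpha>0,\quad \re\beta>0.
\end{equation}
For the first family this just says that $\re(b/a)>0$. Write $d=\gcd(M,N)$, so that $d=M$ if $N=0$, and put $Y=\C$ if $N=0$ and $Y=\C^*$ if $N\ge1$.

The purpose of this paper is to give a simpler proof of the main result of \cite{LR}.

\begin{theoremintro}[L\'opez-Hernanz, Rosas]\label{main}
Let $F$ be a germ of the form \eqref{eq:noncorner} or \eqref{eq:corner} satisfying \eqref{eq:hyp}. Every neighborhood of the origin contains two families $\Omega^+_0,\dots,\Omega^+_{d-1}$ and $\Omega^-_0,\dots,\Omega^-_{d-1}$, each made of $d$ pairwise disjoint connected open sets having $0$ as a boundary point, with the following properties.
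\begin{enumerate}[1)]
\item For every $k$, we have $F^{\pm1}(\Omega_k^\pm)\subset\Omega_k^\pm$, and $F^{\pm j}\to0$ uniformly on compact subsets of $\Omega_k^\pm$ as $j\to+\infty$.
\item The union of these $2d$ sets and the fixed set $\{xy^N=0\}$ is a neighborhood of the origin.
\item For every $k$, there are biholomorphisms $\varphi_k^\pm\colon\Omega_k^\pm\to W_k^\pm\subset\C\times Y$ such that
\begin{enumerate}[a)]
\item $\varphi_k^\pm\circ F^{\pm1}=\varphi_k^\pm\pm(1,0)$, that is, they conjugate $F$ to $(z,w)\mapsto(z+1,w)$;
\item $\bigcup_{j\in\N}\left[W_k^\pm\mp(j,0)\right]=\C\times Y$.
\end{enumerate}
\end{enumerate}
\end{theoremintro}

The proof in \cite{LR} begins by using Hakim's parabolic curves, extended to wide sectors, to bring \eqref{eq:noncorner} to a form similar to \eqref{eq:corner}. It then constructs an invariant function on narrow domains, straightens its fibers by Rouch\'e's theorem, and finds a Fatou coordinate on each fiber. These coordinates are glued by solving a Cousin problem, and the result is extended to the petals by iteration. Morvan \cite{Mor} has generalized the theorem along the same lines to germs of $(\C^n,0)$ that preserve the coordinate hyperplanes. We are not aware of any other proof.

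Here we work from the start on the final petals, in the given coordinates, and there are three steps. In Section~\ref{sec:domains} the petals are defined as a sublevel set of an explicit function that decreases along orbits. In Section~\ref{sec:equation} both components of $\varphi_k^+$ are obtained, on the whole petal, from one linear difference equation. In Section~\ref{sec:fatou} we observe that $\varphi^+_k$ tends to the identity after rescaling, which yields injectivity and property 3b) together. Only standard facts about holomorphic maps and the contraction principle are used; the one-dimensional flower theorem is not needed either.

\begin{remarkintro}
Several ingredients come from earlier work. The variables $x^my^n$ and $v$ and the approximate first integral $t^\lambda v$ used below are, up to constants, those of \cite{LR}, and for $N\ge1$ so is the invariant function $\psi$. Removing finitely many terms by means of powers and logarithms, and then summing the remainder along orbits, is a classical device in dimension one and is central to Hakim's work \cite{Hak,Hak2} (see also \cite{AR}). The rescaling argument is a two-variable relative of the way in which surjectivity is deduced from the asymptotics of a Fatou coordinate in \cite[\S10]{Mil} and \cite{LR}.
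\end{remarkintro}

\section{Existence of parabolic domains}\label{sec:domains}

Fix $F$ as in Theorem~\ref{main}. Note that $M\alpha+N\beta=1$, and set
$$u=-(aM+bN)x^My^N,\qquad t=1/u.$$
A subscript $j$ on $p=(x,y)$, $x$, $y$, $u$, $t$ or $v$ denotes composition with $F^j$. Logarithms, arguments and complex powers are always the principal ones.

We give weight $2$ to $x$ and weight $1$ to $y$, so that the term $cx$ in \eqref{eq:noncorner} has higher weight than $by$. Accordingly, we put
$$\|p\|=\max\{|x|^{1/2},|y|\}.$$
Let $D$ be a small bidisc centered at $0$ on which $F$ is defined and injective. For $\nu\in\N$, let $I_\nu$ be the ideal of holomorphic functions on $D$ whose Taylor series contains only monomials $x^iy^l$ with $2i+l\ge\nu$. The elements of $I_\nu$ are $O(\|p\|^\nu)$ on compact subsets of $D$, and $u\in I_1$. Both \eqref{eq:noncorner} and \eqref{eq:corner} give
\begin{equation}\label{eq:F}
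x_1\in x(1-\alpha u+uI_1),\qquad y_1\in y-\beta uy+uI_2,
\end{equation}
and if $N\ge1$ we have moreover $y_1\in y(1-\beta u+uI_1)$. It follows that $u_1\in u(1-u+uI_1)$. Hence, after shrinking $D$,
\begin{equation}\label{eq:t}
t_1=t+1+h\ \text{ with } h\in I_1,\qquad \log(t_1/t)\in u+uI_1,
\end{equation}
where $|h|<1/2$ and $|u|<1/2$ on $D$. We may also assume that $|x_1/x-1|<1$ on $D$ and, if $N\geq1$, that $|y_1/y-1|<1$ on $D$.

Consider the sector
$$S=\{z\in\C^*:|\arg z|<3\pi/4\}=\{z\in\C:\re z+|\im z|>0\}$$
and the set $\Gamma=\{p\in\C^2:u\in S\}$, on which $t\in S$ as well. Put $m=M/d$ and $n=N/d$. The set $\{z:-(aM+bN)z^d\in S\}$ consists of $d$ sectors $S_0,\dots,S_{d-1}$, separated by gaps of angle $\pi/(2d)$, so $\Gamma$ is the disjoint union of the open sets
$$\Gamma_k=\{p\in\C^2:x^my^n\in S_k\},\qquad 0\le k\le d-1.$$
Choose integers $m',n'$ with $mn'-nm'=1$, taking $(m',n')=(0,1)$ if $N=0$, and set
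$$v=x^{m'}y^{n'},\qquad \lambda=m'\alpha+n'\beta.$$
In particular $v=y$ and $\lambda=\beta$ if $N=0$. Since $(x,y)\mapsto(x^my^n,v)$ is an automorphism of $\C^*\times Y$, the map
\begin{equation}\label{eq:chart}
\chi_k=(t,v)\colon\Gamma_k\to S\times Y
\end{equation}
is a biholomorphism. Thus $\Gamma_k$ is connected.

Finally, let $K=4\max\{|\alpha|,|\beta|\}$ and $\gamma=\frac13\min\{\re\alpha/2,\re\beta\}$. Define on $\Gamma$ the function
$$\Lambda(p)=\|p\|\,e^{K|\arg t|},$$
which satisfies $\|p\|\le\Lambda(p)\le e^{\pi K}\|p\|$. For $\delta>0$ so small that $\{\|p\|\le\delta\}\subset D$, our petals are
$$\Omega_k=\{p\in\Gamma_k:\Lambda(p)<\delta\},\qquad \Omega=\Omega_0\cup\dots\cup\Omega_{d-1}.$$
The reason for this choice is that $\|p\|$ can grow along an orbit only while $|\arg t|$ is decreasing, and the exponential factor makes up for that growth.

\begin{proposition}\label{pro:petals}
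If $\delta$ is small enough, each $\Omega_k$ is a connected open set with $0\in\partial\Omega_k$ and $F(\Omega_k)\subset\Omega_k$. Moreover, for every $p\in\Omega$,
\begin{equation}\label{eq:lyapunov}
\Lambda(p_1)\le e^{-2\gamma|u|}\Lambda(p),
\end{equation}
\begin{equation}\label{eq:orbit}
\|p_j\|\le\delta\,(1+2j|u|)^{-\gamma}\quad\text{ and }\quad\lim_{j\to\infty}t_j/j=1.
\end{equation}
\end{proposition}

\begin{proof}
The dilation $(x,y)\mapsto(r^2x,ry)$, $r>0$, preserves $\Gamma_k$ and multiplies $\Lambda$ by $r$. So every point of $\Omega_k$ is joined to $0$ by an arc of dilations lying in $\Omega_k$, and every path in $\Gamma_k$ is sent into $\Omega_k$ when $r$ is small. Therefore $\Omega_k$ is connected and $0\in\partial\Omega_k$.

Let $p\in\Omega$. The implied constants below do not depend on $\delta$, for $\delta$ small. Since $\re(1+h)>|\im(1+h)|$, we have $t_1\in S$. Since also $|\arg(t_1/t)|<\pi/2$, we have $\log t_1=\log t+\log(t_1/t)$, and \eqref{eq:t} gives $\arg t_1=\arg t+\im u+O(|u|\|p\|)$. The number $\im u=-|u|\sin(\arg t)$ has sign opposite to that of $\arg t$ and modulus at most $|\arg t|$. Hence
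\begin{equation}\label{eq:arg}
|\arg t_1|\le|\arg t|-|\im u|+O(|u|\|p\|).
\end{equation}
On the other hand, by \eqref{eq:F},
\begin{align*}
|x_1|^{1/2}&\le\|p\|\bigl(1-\re(\alpha u/2)+O(|u|\|p\|)\bigr),\\
|y_1|&\le\|p\|\bigl(1-\re(\beta u)+O(|u|\|p\|)\bigr).
\end{align*}
As $u\in S$, we have $\re u\ge|u|-3|\im u|$. So for $\mu\in\{\alpha/2,\beta\}$,
$$\re(\mu u)\ge(\re\mu)(|u|-3|\im u|)-|\mu||\im u|\ge3\gamma|u|-K|\im u|,$$
and consequently
$$\|p_1\|\le\|p\|\exp\bigl(-3\gamma|u|+K|\im u|+O(|u|\|p\|)\bigr).$$
Together with \eqref{eq:arg}, this proves \eqref{eq:lyapunov} for small $\delta$, and hence $F(\Omega)\subset\Omega$. The quotient $x_1^my_1^n/(x^my^n)$ tends to $1$ as $p\to0$, so for small $\delta$ the value of $x^my^n$ cannot jump across a gap between the sectors $S_k$. Thus $F(\Omega_k)\subset\Omega_k$.

By \eqref{eq:t} we have $|t_l|\le|t|+2l$, so $\sum_{l<j}|u_l|\ge\frac12\log(1+2j|u|)$. Iterating \eqref{eq:lyapunov}, we obtain the bound in \eqref{eq:orbit}. In particular $p_j\to0$, so $t_{j+1}-t_j\to1$ and $t_j/j\to1$.
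\end{proof}

From now on, $\delta$ is fixed so that Proposition~\ref{pro:petals} holds.

\section{Existence of invariant functions}\label{sec:equation}

For a function $g$ on $\Omega$ we write $\Delta g=g\circ F-g$. We denote by $I_\nu[\log t]$ the set of polynomials in $\log t$ with coefficients in $I_\nu$. The estimates in this section are uniform on $\Omega$. Recall that $|t|>2$ and $|\arg t|<\pi$ there, so $|t^s|$ is comparable to $|t|^{\re s}$ and every power of $\log t$ is $O(|t|^{\gamma/2})$.

\begin{lemma}\label{lem:equation}
Let $s\in\C$ with $\re s\ge0$, and let $\nu\ge1$. For every $f\in I_\nu[\log t]$ there exists $g\in\mathcal O(\Omega)$ such that
$$\Delta(t^sg)=t^{s-1}f\quad\text{ and }\quad g=O\bigl(\|p\|^\nu|t|^{\gamma/2}\bigr).$$
\end{lemma}

\begin{proof}
We fix $s$ and use descending induction on $\nu$. Put $\sigma=\re s+\gamma/2$.

Assume first that $\gamma\nu\ge\sigma+1$, and let $V=\Lambda^\nu|t|^\sigma$. From \eqref{eq:lyapunov} and $|t_1|\le|t|+2\le e^{2|u|}|t|$ we get
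$$V\circ F\le e^{-2|u|}V\le(1-|u|)V.$$
Therefore, for some constant $C$,
$$|t^{s-1}f|\le C|u|V\le C(V-V\circ F).$$
By telescoping, the series $G=-\sum_{j\ge0}(t^{s-1}f)\circ F^j$ converges absolutely and its partial sums are bounded by $CV$. Hence $G$ is holomorphic by Vitali's theorem, $\Delta G=t^{s-1}f$, and $g=t^{-s}G$ has the required bound.

Assume now that the statement holds for $\nu+1$. Modulo $I_{\nu+1}[\log t]$, any $f\in I_\nu[\log t]$ is a finite sum of terms $x^iy^lP(\log t)$ with $2i+l=\nu$ and $P$ a polynomial. By linearity we may suppose that $f$ is one such term. There is a polynomial $Q$ with
$$Q'+(s-i\alpha-l\beta)Q=P:$$
if $s=i\alpha+l\beta$ take a primitive of $P$, and otherwise note that the operator on the left preserves degrees, so it is bijective on polynomials. Put $g_0=x^iy^lQ(\log t)$. By \eqref{eq:F} and \eqref{eq:t},
\begin{align*}
(t_1/t)^s&\in1+su+uI_1,\\
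x_1^iy_1^l&\in x^iy^l-(i\alpha+l\beta)u\,x^iy^l+uI_{\nu+1},\\
Q(\log t_1)&\in Q(\log t)+uQ'(\log t)+uI_1[\log t].
\end{align*}
Multiplying these three expressions, we find $t^{-s}\bigl((t^sg_0)\circ F\bigr)=g_0+uf-u\tilde f$ with $\tilde f\in I_{\nu+1}[\log t]$; that is,
$$\Delta(t^sg_0)=t^{s-1}(f-\tilde f).$$
If $\tilde g$ is the function given by the induction hypothesis for $\tilde f$, then $g=g_0+\tilde g$ has the required properties.
\end{proof}

\begin{proposition}\label{pro:functions}
There exist $\tau,\psi\in\mathcal O(\Omega)$ with $\tau\circ F=\tau+1$ and $\psi\circ F=\psi$ such that, writing $\eta=\|p\||t|^{\gamma/2}$,
$$\tau=t\,(1+O(\eta)),\qquad
\psi=\begin{cases}t^\lambda\bigl(v+O(\eta\|p\|)\bigr)&\text{if }N=0,\\[2pt] t^\lambda v\,e^{O(\eta)}&\text{if }N\ge1.\end{cases}$$
In particular, $\psi$ takes its values in $Y$.
\end{proposition}

\begin{proof}
We have $\Delta t=1+h$ with $h\in I_1$. Solve $\Delta(tg)=h$ by Lemma~\ref{lem:equation} with $s=\nu=1$, and put $\tau=t(1-g)$.

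If $N=0$, then \eqref{eq:F} and \eqref{eq:t} give $(t_1/t)^\beta y_1-y=uf$ with $f\in I_2$, that is, $\Delta(t^\beta y)=t^{\beta-1}f$. Solve $\Delta(t^\beta g)=t^{\beta-1}f$ by the lemma with $s=\beta$ and $\nu=2$, and put $\psi=t^\beta(y-g)$.

If $N\ge1$, then the choice of $\lambda$ gives
$$\lambda\log(t_1/t)+m'\log(x_1/x)+n'\log(y_1/y)=uf\quad\text{ with }f\in I_1,$$
so $t_1^\lambda v_1=e^{uf}t^\lambda v$. Solve $\Delta g=uf$ by the lemma with $s=0$ and $\nu=1$, and put $\psi=t^\lambda v\,e^{-g}$.
\end{proof}

\section{Existence of Fatou coordinates}\label{sec:fatou}

Fix $k$ and consider the holomorphic map
$$\varphi=(\tau,\psi)\colon\Omega_k\to\C\times Y,$$
which satisfies $\varphi\circ F=\varphi+(1,0)$. To see that it is a coordinate we use the following standard fact.

\begin{lemma}\label{lem:identity}
Let $U\subset\C^2$ be open and let $G_j$ be holomorphic maps from open subsets of $U$ to $\C^2$. Suppose that on every compact subset of $U$ the maps $G_j$ are defined for large $j$ and converge uniformly to the identity. If $E\subset U$ is compact and $j$ is large enough, then $G_j$ is injective on $E$ and its image contains $E$.
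\end{lemma}

\begin{proof}
Take $r>0$ such that the closed Euclidean $2r$-neighborhood of $E$ lies in $U$. By Cauchy's estimates, for large $j$ the map $R_j=G_j-\id$ is bounded by $r/2$ and $\frac12$-Lipschitz on each closed ball of radius $r$ centered at a point $\xi\in E$. Then $\xi'\mapsto\xi-R_j(\xi')$ is a contraction of this ball, and its fixed point is a preimage of $\xi$ under $G_j$. If $\xi,\xi'\in E$ have the same image, then $|\xi-\xi'|=|R_j(\xi)-R_j(\xi')|\le r$, so $|\xi-\xi'|\le\frac12|\xi-\xi'|$ and $\xi=\xi'$.
\end{proof}

\begin{proposition}\label{pro:fatou}
The map $\varphi$ is injective. Moreover, for every $(z,w)\in\C\times Y$ the point $(z+j,w)$ belongs to $\varphi(\Omega_k)$ for all large $j$.
\end{proposition}

\begin{proof}
For $j\ge1$ define a linear map $L_j$ and an exponent $\kappa$ by
\begin{align*}
L_j(x,y)&=(j^{-\alpha}x,\ j^{-\gamma}y),&\kappa&=\gamma&&\text{if }N=0,\\
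L_j(x,y)&=(j^{-\alpha}x,\ j^{-\beta}y),&\kappa&=\lambda&&\text{if }N\ge1.
\end{align*}
In both cases $L_j$ multiplies $x^my^n$ by $j^{-1/d}$, so it maps $\Gamma_k$ onto itself. It also multiplies $t$ by $j$ and $v$ by $j^{-\kappa}$, and $\|L_j(p)\|\le j^{-\gamma}\|p\|$. By \eqref{eq:chart}, $H_j=L_j\circ\chi_k^{-1}$ is a biholomorphism from $S\times Y$ onto $\Gamma_k$, with
$$H_j^{-1}=(t/j,\ j^\kappa v).$$
We rescale the target by the automorphism $T_j(z,w)=(z/j,\ j^\kappa z^{-\lambda}w)$ of $S\times Y$, and set
$$G_j=T_j\circ\varphi\circ H_j$$
wherever this is defined.

We claim that Lemma~\ref{lem:identity} applies with $U=S\times Y$. Let $(\zeta,\omega)$ range over a compact subset of $U$ and put $p=H_j(\zeta,\omega)$. Then $t=j\zeta$, $j^\kappa v=\omega$ and, uniformly, $\|p\|=O(j^{-\gamma})$. So $p\in\Omega_k$ for large $j$, and $\eta\to0$. Proposition~\ref{pro:functions} gives $\tau/j\to\zeta$; hence $\tau\in S$ for large $j$, and $t^\lambda\tau^{-\lambda}\to1$. It also gives
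$$j^\kappa t^{-\lambda}\psi=\omega+O(\eta)\ \text{ if }N=0,\qquad j^\kappa t^{-\lambda}\psi=\omega\,e^{O(\eta)}\ \text{ if }N\ge1.$$
Therefore $G_j(\zeta,\omega)=(\tau/j,\ j^\kappa\tau^{-\lambda}\psi)\to(\zeta,\omega)$ uniformly, as claimed.

Next, for any fixed $p\in\Omega_k$, the points $H_j^{-1}(p_j)=(t_j/j,\ j^\kappa v_j)$ stay in a compact subset of $U$. Indeed, \eqref{eq:orbit} shows that $t_j/j\to1$ and $\|p_j\|=O(j^{-\gamma})$. If $N=0$, it follows that $j^\kappa v_j=j^\gamma y_j$ is bounded. If $N\ge1$, it follows that $\eta(p_j)\to0$, so the identity $\psi(p_j)=\psi(p)$ yields $j^\lambda v_j\to\psi(p)\in\C^*$.

Suppose now that $\varphi(p)=\varphi(p')$. Then $\varphi(p_j)=\varphi(p'_j)$ for all $j$, so for large $j$ the map $G_j$ takes the same value at $H_j^{-1}(p_j)$ and at $H_j^{-1}(p_j')$. These points stay in a compact subset of $U$, and Lemma~\ref{lem:identity} gives $p_j=p_j'$ for large $j$. Since $F$ is injective, $p=p'$.

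Finally, let $(z,w)\in\C\times Y$. For large $j$ the point $T_j(z+j,w)$ is defined. It tends to $(1,w)\in U$ if $N\ge1$, and to $(1,0)\in U$ if $N=0$, because $\gamma<\re\beta$. By Lemma~\ref{lem:identity}, for large $j$ it equals $G_j(\xi)$ for some $\xi$. Since $T_j$ is injective, $(z+j,w)=\varphi(H_j(\xi))$.
\end{proof}

\section{The flower theorem}

We can now prove Theorem~\ref{main}. Take $\Omega_k^+=\Omega_k$ and $\varphi_k^+=(\tau,\psi)|_{\Omega_k}$. By Proposition~\ref{pro:petals}, the sets $\Omega_k^+$ are pairwise disjoint, open and connected, have $0$ in their boundary, and satisfy assertion 1); the convergence is uniform on compact sets by \eqref{eq:orbit}. An injective holomorphic map from an open subset of $\C^2$ to $\C^2$ is a biholomorphism onto its image, so assertion 3) for $\Omega_k^+$ follows from Propositions~\ref{pro:functions} and \ref{pro:fatou}.

The germ $F^{-1}$ has the same form as $F$, with $a,b,c$ replaced by $-a,-b,-c$. To see this, write $F^{-1}=\id-(F-\id)\circ F^{-1}$, and note that $F^{-1}$ is tangent to the identity and multiplies $x$, and also $y$ if $N\ge1$, by a function equal to $1$ at the origin. Thus passing to $F^{-1}$ leaves $\alpha$, $\beta$ and $K$ unchanged and replaces $u$ by $-u$. Applying the preceding sections to $F^{-1}$, with a value of $\delta$ suitable for both germs, we obtain petals $\Omega_k^-$ and functions $\tau^-,\psi^-$. We put $\varphi_k^-=(-\tau^-,\psi^-)|_{\Omega_k^-}$. Then $\varphi_k^-\circ F^{-1}=\varphi_k^--(1,0)$, and assertions 1) and 3) for $\Omega_k^-$ follow as above.

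All the petals lie in $\{\|p\|<\delta\}$, which is contained in any prescribed neighborhood of the origin when $\delta$ is small. Lastly, $S\cup(-S)=\C^*$, so every point with $\|p\|<e^{-\pi K}\delta$ and $u\neq0$ belongs to some $\Omega_k^+$ or some $\Omega_k^-$. Since $\{u=0\}=\{xy^N=0\}$, this is assertion 2), and the proof is complete.\qed

\end{document}
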